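\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\calclayout

\title{A linear bound for Ramsey numbers of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Ramsey number of a knot $K$ is the least $n$ such that any $n$ points in general position in $\mathbb{R}^3$ span a polygon of knot type $K$. Negami showed that it is finite, and the best general bound has been doubly exponential in the crossing number. Using stem diagrams, we prove a bound which is linear in the crossing number. Up to the constant, this is optimal for every nontrivial alternating knot.
\end{abstract}
\maketitle

\section{Introduction}

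Let $P$ be a finite set of points in $\mathbb{R}^3$, no four of them coplanar. We say that $P$ \emph{spans} a link $L$ if $L$ is isotopic to a union of disjoint polygons with vertices in $P$. In \cite{Negami} Negami proves that every sufficiently large $P$ spans $L$. The least cardinality which guarantees this is the \emph{Ramsey number} $R(L)$. Equivalently, $R(L)$ is the least $n$ such that every straight-line embedding of the complete graph on $n$ vertices contains $L$.

The growth of $R(L)$ with the crossing number $c(L)$ has remained unknown. The existing upper bounds come from extracting a sequence in $P$ which is positioned like points on the moment curve, and then drawing $L$ on that curve. Ram\'irez Alfons\'in \cite{RA} obtains a triply exponential bound in this way. Suk's estimate \cite{Suk} for the extraction step lowers it to $2^{2^{O(c(L))}}$ for knots, and Eli\'a\v{s} and Matou\v{s}ek \cite{EM} show that this step is inherently doubly exponential. We know of no better general bound. The known lower bounds are only linear, and the following theorem closes the gap. We write $\mu(L)$ for the number of components of $L$.

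\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that $R(L)\leq C\,(c(L)+\mu(L))$ for every link $L$.
\end{theorem}

\begin{corollary}
\label{cor:alt}
Every nontrivial alternating knot $K$ satisfies $c(K)+2\leq R(K)\leq 2C\,c(K)$.
\end{corollary}

The lower bound in Corollary~\ref{cor:alt} comes from the arc index and is not new (compare \cite{JMT}). We make no attempt to estimate $C$.

Our starting point is the notion of a \emph{stem diagram}, which Colton, Glover, Hughes and Sandberg \cite{CGHS} develop from the petal algorithm of Adams et al.\ \cite{Adams}. In a stem diagram an axis cuts the knot into stacked strands, so that the knot type depends only on the order in which the strands meet the axis. We show that arbitrary point sets contain polynomially long axes on which any such order can be drawn. To pass from a polynomial bound to a linear one, we draw only a small number of thick cables in this way. The strands inside each cable braid in a manner we do not control, and this braiding is undone recursively at the end of the cable. The recursion is affordable because a stem diagram of any size involves only two permutation braids, which keeps the cables short.

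In Section~\ref{sec:stem} we adapt stem diagrams to cabled tangles and use them to define networks. In Section~\ref{sec:axes} we find axes in point sets. We show how to draw a network on a point set in Section~\ref{sec:drawing}, and we prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Stem diagrams and networks}
\label{sec:stem}

In what follows $C$ denotes an absolute constant whose value may change from one use to the next. We call the coordinate $z$ the \emph{height}, and we draw diagrams in the $xz$-plane.

\subsection{Tangles and braids}
Our tangles are unoriented and lie in horizontal slabs or half-spaces. The endpoints on each boundary plane have distinct $x$-coordinates, and isotopies may move them as long as their $x$-order is kept. Products are read from bottom to top, $\otimes$ places tangles side by side, and $1$ is a trivial braid. An \emph{upper tangle} lies in the half-space above a horizontal plane, and a \emph{lower tangle} in the half-space below one. A link is an upper tangle without endpoints. Statements about upper tangles are to be applied upside down to lower tangles.

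Let $s(T)$ be the least number of segments in a polygonal representative of an upper tangle $T$. Note that $T$ has at most $s(T)$ endpoints. The \emph{length} $|\beta|$ of a braid is the least $j$ such that $\beta$ is represented by ascending strands of at most $j$ segments each. Reflecting a braid, and joining two tangles by one segment per strand, we find
\begin{equation}
\label{eq:length}
|\beta^{-1}|=|\beta|,\qquad |\beta\beta'|\leq|\beta|+|\beta'|+1,\qquad s(\beta T)\leq(|\beta|+2)\,s(T).
\end{equation}

Let $\Pi$ be the set of \emph{permutation braids} on a given number of strands, that is, positive braids in which any two strands cross at most once. These have length one. The half twist $\Delta$ belongs to $\Pi$, its square is central, and $\Delta\Pi=\Pi\Delta$ and $\Pi^{-1}=\Delta^{-1}\Pi$ (see \cite{ERM}). If $B(g)$ denotes the set of products of at most $g$ elements of $\Pi\cup\Pi^{-1}$, it follows that
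\begin{equation}
\label{eq:garside}
B(g)\subseteq\Delta^{-g}\,\Pi^{2g}.
\end{equation}
Rotating an upper tangle $T$ once about a vertical line shows that $\Delta^2T=T$.

Suppose that each strand of a braid $\beta$ has a nonnegative integer \emph{weight}. Replacing each strand by that number of parallel copies, called a \emph{cable}, gives a braid $\widehat\beta$ with $|\widehat\beta|\leq|\beta|$. A braid tied in a single cable is an \emph{inner braid}, and can be slid along that cable. The full twist on all strands is $\widehat{\Delta^2}$ times an inner full twist in each cable. Hence in front of an upper tangle $\widehat{\Delta^2}$ can be traded for an inverse inner full twist in each cable.

\subsection{Stem diagrams of cabled tangles}
A \emph{cabled diagram} is a diagram of an upper tangle together with disjoint disks, called \emph{coupons}, outside of which it is obtained by cabling a weighted diagram $\Gamma$. Each coupon has a basepoint on its boundary, away from the cables. Pulling the basepoint to the top turns the contents of the coupon into an upper tangle. The \emph{size} of the cabled diagram is the total number of coupons, crossings of $\Gamma$, and edges of $\Gamma$.

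The next lemma is the stem diagram construction of \cite{CGHS} in the form we need. The use of a dual spanning tree to find an efficient axis is taken from \cite{EHLN}.

\begin{lemma}
\label{lem:stem}
An upper tangle with a cabled diagram of size $M\geq1$ can be written as
\[
(1\otimes U_1\otimes\cdots\otimes U_a)\;\widehat\beta\;(S_1\otimes\cdots\otimes S_a),\qquad a\leq CM,\quad \beta\in B(2).
\]
Each $U_i$ is a cabled cup or is empty. Each coupon occurs once among the $S_i$, and the other $S_i$ are cabled caps or are empty. The braid $\beta$ has at most $CM$ strands, whose weights are inherited from $\Gamma$, and every cable which starts on the boundary plane ends at a cap.
\end{lemma}

\begin{proof}
The complementary regions of $\Gamma$ and the coupons form a connected graph, in which regions are adjacent across edges of $\Gamma$. Draw a spanning tree of this graph. Add a spur across each edge of $\Gamma$ not yet crossed, a spur to each basepoint, and a ray to infinity. The boundary of a thin neighborhood of the resulting tree is a properly embedded line $\alpha$, which cuts each edge of $\Gamma$ twice and which we let touch each coupon at its basepoint. Straighten $\alpha$ to a horizontal line and shrink the coupons toward it.

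Above $\alpha$ we see disjoint arcs. Below $\alpha$ we see embedded arcs, each involved in at most one crossing. We may therefore place every arc in its own plane $y=\text{const}$. We put the upper arcs in front of everything else, with outer arcs in front of those nested inside them. Each upper arc can then be pushed below $\alpha$ within its plane, leaving a small cap at each end. The caps and coupons now lie side by side along $\alpha$.

Below $\alpha$ each arc is alone in its plane. If it has an end on the boundary we make it ascending; its other end is at a cap. Otherwise we turn it into two ascending legs joined by a small cup, and we place these cups side by side at the lower right. All of these moves carry the parallel strands of a cable along.

The strands of the braid $\beta$ between the cups and $\alpha$ can be numbered so that each passes in front of all earlier ones. Such a braid is determined by the numbering and its permutation. It is therefore the product of the braid which sorts the strands into numerical order and the braid which takes them from there to their final positions. One of these lies in $\Pi$ and the other in $\Pi^{-1}$.
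\end{proof}

\subsection{Networks}
A \emph{network} is a formula for an upper tangle, indexed by a rooted tree. Each node $v$ is \emph{upper} or \emph{lower}, carries a weighted braid $\beta_v\in B(2)$, and represents an upper or lower tangle $T_v$. The root is upper. An upper node is of one of three kinds:
\begin{itemize}
\item a \emph{leaf}, with $T_v=\widehat\beta_v\,S_v$ for a given upper tangle $S_v$;
\item a \emph{split} with upper children $v',v''$, and $T_v=\widehat\beta_v\,(T_{v'}\otimes T_{v''})$;
\item a \emph{join} with a lower child $v'$ and an upper child $v''$, and $T_v=\widehat\beta_v\,(1\otimes T_{v'})\,T_{v''}$.
\end{itemize}
A lower node is an upside-down leaf or split. There are no lower joins. We require the weighted strands of the braids to match in these formulas. They then assemble into the \emph{cables of the network}, each of which ascends from a lower leaf, or from the bottom of the root, to an upper leaf. The weights at the bottom of the root, read from left to right, are the \emph{root weights}.

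The formula in Lemma~\ref{lem:stem} is a network, which we call \emph{standard}. Its root is a join, whose children are the roots of two balanced binary trees with $a\geq2$ leaves each. The upper child carries $\beta$, and all other braids are trivial. Each cable visits $O(\log a)$ nodes. We can increase $a$ at will by adding empty leaves.

\section{Axes in point sets}
\label{sec:axes}

A finite set in $\mathbb{R}^3$ is \emph{generic} if its coordinates are algebraically independent. A small perturbation of a set with no four coplanar points does not change the links it spans, so it suffices to consider generic sets. We will use two known results. The first is the same-type lemma of B\'ar\'any and Valtr \cite{BV}, with the polynomial bound of Bukh and Vasileuski \cite{Bukh}.

\begin{itemize}
\item[(ST)] Disjoint sets $Z_1,\ldots,Z_m\subset\mathbb{R}^3$ with generic union have subsets $Z_i'$ with $|Z_i'|\geq|Z_i|/(Cm^9)$, such that the orientation of four points from four different $Z_i'$ depends only on the indices of these sets.
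\end{itemize}

The second is due to Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir \cite{APPRS} (see also \cite{CFPSS}).

\begin{itemize}
\item[(SA)] Color the pairs of points of $\mathbb{R}^3$ with boundedly many colors, each defined by a bounded Boolean combination of polynomial inequalities of bounded degree. There is $\varepsilon>0$, depending only on the bounds, such that every finite set $A$ has a subset of size at least $|A|^\varepsilon$ whose pairs all have one color. Moreover, any finite sets $A,B$ have subsets of sizes at least $\varepsilon|A|$ and $\varepsilon|B|$ whose product has one color.
\end{itemize}

The \emph{axis} of a generic set is the polygonal path through its points in order of height. A family of disjoint sets is \emph{skew} if four points on their axes, at most two on any one axis and distinct when on the same axis, are never coplanar. Skew sets are a spatial relative of the mutually avoiding sets of \cite{Aronov}, and the proof below imitates that of the same-type lemma.

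\begin{lemma}
\label{lem:skew}
For every $j$ there is $\varepsilon>0$ such that any $j$ disjoint nonempty sets with generic union contain a skew family, in which each set $A$ is replaced by a subset of size at least $\varepsilon|A|^\varepsilon$.
\end{lemma}

\begin{proof}
Identify a point $a$ with $(1,a)\in\mathbb{R}^4$, so that the orientation of four points is the sign of their wedge product. A \emph{chord} of a set is a vector $a\wedge a'\in\Lambda^2\mathbb{R}^4\cong\mathbb{R}^6$, where $a,a'$ belong to the set and $a$ is lower than $a'$. If $p$ is lower than $p'$ on the axis of the set, then $p\wedge p'$ is a nonzero nonnegative combination of chords. It therefore suffices to make the orientation constant on each pattern of quadruples with at most two points from any set, points of one set being listed by height. This property passes to subsets, so we may treat the boundedly many patterns one at a time. Patterns involving four sets are handled by (ST).

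Consider a pattern with two points from $A$. We may assume that $A$ is larger than a suitable constant, since otherwise we keep a single point. Call a subset of $A$ \emph{large} if its size is at least a fixed positive power of $|A|$, the power being lowered a bounded number of times. Divide $A$ into six large sets $A_1,\ldots,A_6$.

Fix $\sigma\in\{\pm1\}^6$. We claim that after passing to large subsets there is a linear functional $h_\sigma$ on $\mathbb{R}^6$ such that $\sigma_ih_\sigma>0$ on the chords of $A_i$, for every $i$. Let $E_i$ be the set of unit functionals which are nonnegative on the chords of some large subset of $A_i$. It is closed, and $E_i\cup-E_i=S^5$ by (SA). By the Borsuk--Ulam theorem the odd map
\[
h\longmapsto\big(\dist(h,E_i)-\dist(-h,E_i)\big)_{1\leq i\leq5}
\]
has a zero $h$. One of the two distances always vanishes, so both $h$ and $-h$ lie in $E_1,\ldots,E_5$. Choose $h_\sigma=\pm h$ with $\sigma_6h_\sigma\in E_6$. This gives the claim with weak inequalities. The six chords of four generic points form a basis of $\mathbb{R}^6$, so $h_\sigma$ cannot vanish on all of them, and one more application of (SA) makes the inequalities strict.

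Do this for all $\sigma$ in turn, and let $V_i$ be the convex cone on which $\sigma_ih_\sigma>0$ for every $\sigma$. It contains the chords of $A_i$. Any vectors $v_i\in V_i$ are linearly independent, since $h_\sigma$ is positive on a nontrivial combination $\sum\lambda_iv_i$ whenever $\sigma_i\lambda_i\geq0$ for all $i$. Hence for each nonzero $\omega\in\Lambda^2\mathbb{R}^4$ the functional $v\mapsto v\wedge\omega$ has no zero on some $V_i$, and so has constant sign there. Color $\omega$ by the least such $i$ and by this sign. By quantifier elimination this coloring has bounded complexity. Apply (SA) to the other two points $b,b'$ of the pattern, which come from one set or from two, with $\omega=b\wedge b'$. Replacing $A$ by the set $A_i$ named in the resulting color makes the orientation constant.
\end{proof}

\section{Drawing networks on point sets}
\label{sec:drawing}

\subsection{Stubs and frames}
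A system of \emph{stubs} is a finite set of disjoint segments which cross a horizontal plane $H$ at points with distinct $x$-coordinates. Let $P$ be a set lying higher than all the stubs, which is generic together with their endpoints. We say that the stubs and $P$ \emph{span} an upper tangle if it is represented by the parts of the stubs above $H$, together with segments whose ends are points of $P$ or upper ends of stubs.

For $w\geq1$ let $F(w)$ be the least $n$ such that any stubs and any such $P$ with $|P|\geq n$ span every upper tangle $T$ which has $s(T)\leq w$ and the right number of endpoints. For the moment we allow $F(w)=\infty$.

A \emph{frame} is the tree of a network, with the kinds of its nodes, together with a \emph{capacity} $k_v\geq1$ for each node and a \emph{budget} $w_v\geq1$ for each leaf. Let $0<\delta\leq1/4$ be an absolute constant, to be fixed in Section~\ref{sub:clusters}. A network \emph{fits} a frame with the same tree if
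\begin{itemize}
\item each $\beta_v$ has at most $k_v^\delta$ strands, each of weight at most $k_v$, and
\item each leaf has $\ell_v\,s(S_v)\leq w_v$, where $\ell_v\geq1$ bounds the number of nodes visited by a cable ending at $v$.
\end{itemize}
The rest of this section proves the following.

\begin{proposition}
\label{prop:draw}
There is an absolute constant $C_0$ with the following property. Fix a frame, a system of stubs, a list of root weights whose sum is the number of stubs, and a set $P$ as above with
\[
|P|\geq C_0\sum_{\text{nodes}}k_v^{3/2}+2\sum_{\text{leaves}}F(C_0w_v).
\]
Then there is a braid $\upsilon$ with $|\upsilon|\leq C_0$, such that the stubs and $P$ span $\upsilon T$ whenever $T$ is given by a network which fits the frame and has these root weights.

For networks in which all weights are $1$ and each $S_v$ is a single cap or cup or is empty, the same holds with each $F(C_0w_v)$ replaced by $1$.
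\end{proposition}

It will be important that $\upsilon$ is determined before the network is chosen.

\subsection{Layers and ducts}
We first divide $P$ among the nodes. If a generic set consists of a part $A$ lying lower than a part $B$, then there is a plane missing the set with prescribed numbers of points of $A$ and of $B$ on one side. Indeed, project to the $xz$-plane and turn a line through the angle $\pi$, starting and ending horizontally above $A$, while keeping the prescribed number of points of $B$ on its left. The points of $A$ cross the line one at a time, and their number on the left passes through every value.

Set $r=34$. Suppose we are given a positive integer $n_v$ for each node and an integer $f_v\geq0$ for each leaf. Define $N_v$ to be
\[
rn_v+f_v,\qquad (r+2)n_v+N_{v'}+N_{v''},\qquad\text{or}\qquad (r+3)n_v+2N_{v'}+N_{v''}
\]
according as $v$ is a leaf, a split, or a join. Since there are no lower joins, the factors of $2$ do not accumulate, and the value at the root is at most $2(r+3)\sum n_v+2\sum f_v$.

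Starting from the root, each node $v$ receives a set $P_v\subseteq P$ of $N_v$ points, in which it chooses sets of $n_v$ points called \emph{layers}. We describe this for an upper node. Sort $P_v$ by height and cut it into consecutive blocks. The first $r$ blocks are layers $X_1,\ldots,X_r$, and consecutive ones are declared \emph{adjacent}.

If $v$ is a leaf, the remaining $f_v$ points are its \emph{reserve}.

If $v$ is a split, the next block has $2n_v$ points. Choose a plane which bisects it into layers $Y',Y''$ and divides the remaining points into $P_{v'},P_{v''}$, with $Y'$ on the same side as $P_{v'}$. The layer $Y'$ is adjacent to $X_r$ and to the first layer of $v'$, and likewise for $Y''$.

If $v$ is a join, we begin with $2n_v$ points in $X_r$. The following blocks are a set $Q$ of $2N_{v'}$ points, a set $Y$ of $2n_v$ points, and $P_{v''}$. Choose a plane missing $P$ which bisects $X_r$ and $Y$. One of its sides contains $N_{v'}$ points of $Q$, which we take as $P_{v'}$, and we discard the halves of $X_r$ and $Y$ on that side. The layer $Y$ is adjacent to $X_r$ and to the first layers of both children. Note that the first layer of the lower child is its highest.

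The convex hull of two adjacent layers is a \emph{duct}, and it belongs to the node at which the adjacency was declared. The \emph{family} of $v$ consists of the layers of $v$ and of its children. Each layer lies in at most two families.

\begin{lemma}
\label{lem:ducts}
If two ducts meet, then their layers all lie in one family. The sets $\conv P_v$ of different leaves are disjoint, and the part of such a set beyond the heights of its first layer meets no duct of another node.
\end{lemma}

\begin{proof}
The ducts of $v$ and of its descendants lie in $\conv P_v$. The hulls $\conv P_{v'}$ and $\conv P_{v''}$ of two siblings are separated by a plane. A duct of $v$ is separated from the hull of a child by a horizontal plane or by the plane chosen at $v$, unless it ends at the first layer of that child. In that case it does not extend beyond the heights of this layer, and the only duct of the child or its descendants at those heights is the first duct of the child. The lemma follows by induction.
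\end{proof}

\subsection{Clusters}
\label{sub:clusters}
Let $k_v'$ be the largest capacity of $v$ and its children, and let $\bar k_v$ be the largest capacity within distance three of $v$. Divide each layer of $v$ into $m_v$ equal \emph{clusters}. For each family, apply (ST) to all of its clusters. Then choose a \emph{representative} point in each cluster, apply Lemma~\ref{lem:skew} to the sets of representatives of the layers in each family, and discard the clusters whose representatives are lost.

Families have bounded size. We may therefore take $m_v\leq C(k_v')^{C\delta}$ and still retain at least $(k_v')^\delta+2$ clusters in each layer of $v$. The applications of (ST) shrink these clusters by a factor of at most $C\bar k_v^{C\delta}$, so some $n_v\leq C\bar k_v^{1+C\delta}$ leaves at least $k_v'$ points in each. The constants here do not depend on $\delta$, and we fix $\delta$ so that $n_v\leq C\bar k_v^{3/2}$. The tree has degree at most three, so $\sum n_v\leq C\sum k_v^{3/2}$. Taking $f_v=F(C_0w_v)$, or $f_v=1$ in the second case of Proposition~\ref{prop:draw}, we see that $P$ has enough points when $C_0$ is large.

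By the axis of a layer we now mean the axis of its representatives. The layers and ducts form a tree, the \emph{skeleton}. Its maximal unbranched paths correspond to the nodes, and each has between $r-1$ and $r+2$ edges. Choose a generic horizontal plane between the first two layers of the root, and one between the last two layers of each leaf. We call these planes \emph{gates}. Nothing so far depends on the network.

\subsection{Guides}
Now take a network which fits the frame. A \emph{guide} is an ascending polygonal path which follows the skeleton from one of its ends to another, with one representative in each layer on its way as vertices. We will choose one guide for each cable, no two sharing a vertex. They are disjoint by Lemma~\ref{lem:ducts} and skewness.

\begin{lemma}
\label{lem:guides}
The guides can be chosen with the following property. Replace each guide, between the gates, by a thin cable of its weight. Beyond the gate of each leaf $v$ attach any tangle $S_v'$ lying in $\conv P_v$. Then the tangle above the root gate is $\widehat\eta_0\,T'$, where $T'$ is obtained from the network by replacing each $\beta_v$ by $\beta_v\Delta^{2e_v}$ and each $S_v$ by $\widehat\eta_v\,S_v'$.

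Here $|e_v|\leq C$ and $|\eta_0|,|\eta_v|\leq3$, and none of these depend on the $S'_v$. Moreover $\eta_0$ and the guides in the first duct of the root depend on the network only through the number of root weights.
\end{lemma}

\begin{proof}
The network tells us how many guides pass through each layer, and we use that many of its lowest representatives. At a branch point of the skeleton, we assign the lower of these to one branch and the higher to the other. It remains to choose a bijection in each duct. Call the two layers next to each gate \emph{fixed} and all other layers \emph{movable}. In ducts with a fixed layer we use the order-preserving bijection. The other ducts are \emph{free}.

By Lemma~\ref{lem:ducts} and skewness, sliding the vertices of the guides along the axes, keeping their order on each axis, is an isotopy through ascending paths. It takes place inside the ducts. In each movable layer $X$ choose a generic point $p_X$ on the first segment of the axis, let $u_X$ be the direction of that segment, and slide the vertices to points $p_X+\epsilon t_iu_X$. We take $t_i=i$, except that at a branch point we place the $t_i$ in two very tight groups, one for each branch. Then we let $\epsilon$ be very small.

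In the free ducts the guides now follow an embedded straight-line tree with vertices $p_X$. Cut them at heights $\sqrt\epsilon$ above and below each $p_X$. Near $p_X$ distinct guides are at distance at least a fixed multiple of $\epsilon$, while changing the free bijections moves them there by $O(\epsilon^{3/2})$. So the pieces near the vertices do not depend on the free bijections. There are four kinds of piece.

\emph{Edges.} Along an edge from $p_X$ to $p_Y$, let $u$ and $u'$ be the projections of $u_X$ and $u_Y$ to the horizontal plane in the direction of the edge. They are linearly independent by skewness, and have nonzero $x$-components by genericity. Up to $O(\epsilon^2)$, the horizontal difference of two guides moves linearly from a nonzero multiple of $\epsilon u$ to a nonzero multiple of $\epsilon u'$. Thus two guides cross at most once, and the sign of the crossing depends only on which of $u,u'$ has the greater slope. As the bijection varies, this piece therefore runs through all of $\Pi$ or all of $\Pi^{-1}=\Delta^{-1}\Pi$.

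\emph{Corners.} At an unbranched vertex between two free ducts, the difference of any two guides is a multiple of a vector which moves linearly from one projection of $u_X$ to the other. These projections are independent by skewness. So either no two guides cross, or every two cross once with the same sign. The piece is $1$ or $\Delta^{\pm1}$.

\emph{Branch points.} Here the two tight groups follow a two-strand braid whose strands have one corner each, and which thus has at most three crossings. Within each group we see a corner. The piece lies in $B(5)$.

\emph{Ends.} Between a gate and the nearest edge piece each guide has three segments. These pieces are the braids $\eta_0$ and $\eta_v$.

We next read off the whole tangle. By Lemma~\ref{lem:ducts}, everything beyond the last edge piece of a leaf lies in a convex set which meets nothing else, so it can be shrunk by a homothety toward the end of that edge. Working from the leaves to the root, we then shorten the edges, keeping their directions, until everything beyond each vertex is negligibly small compared with the edge leading to it. These isotopies do not change the pieces. The tree now projects to an embedded plane tree, so the tangle is given by the formulas of the network, with other braids. The two branches at a branch point may appear in the wrong left-to-right order, but exchanging them costs only one permutation braid. Hence the braid at the node $v$ has the form
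\[
\phi_v\,\pi_1\kappa_1\pi_2\cdots\kappa_{j-1}\pi_j\,\psi_v .
\]
Here $\phi_v,\psi_v\in B(6)$ and the corners $\kappa_i$ are independent of the free bijections, the $\pi_i$ are edge pieces, and $29=r-5\leq j\leq r+2$.

As the bijections vary, the middle product runs through $\Delta^J\Pi^j$ for some $J$ with $|J|\leq2j$. This set contains both $\Delta^J\Pi^{28}$ and $\Delta^{J+1}\Pi^{28}$. By \eqref{eq:garside} it therefore contains $\Delta^{2e_v}B(14)$ for some bounded $e_v$. Choose the bijections so that the middle product is $\Delta^{2e_v}\phi_v^{-1}\beta_v\psi_v^{-1}$. The braid at $v$ is then $\beta_v\Delta^{2e_v}$. It has the same permutation as $\beta_v$, so the guides correspond to the cables of the network, as required.
\end{proof}

\subsection{From guides to strands}
We can now draw the network.

\begin{proof}[Proof of Proposition~\ref{prop:draw}]
Take the guides of Lemma~\ref{lem:guides} in their original positions. If a guide of weight $b$ visits the clusters $Z_0,Z_1,\ldots$, choose $b$ polygonal paths with one vertex in each of these clusters and no vertex in common. We call them \emph{strands}. They are disjoint because $P$ is generic. Join the upper ends of the stubs to the strands starting in the first layer of the root. We make these joins, and the choices in the first duct of the root, by a rule which depends on the network only through its root weights.

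The strands of one guide lie in the \emph{tube} $\bigcup_i\conv(Z_i\cup Z_{i+1})$. Different tubes are disjoint. Indeed, by Lemma~\ref{lem:ducts} an intersection would give four coplanar points in the hulls of four different clusters of one family, which contradicts (ST) since the determinant is multilinear.

The \emph{core} of a tube is the ascending polygonal path through the lowest and the highest point of each $Z_i$. At every height met by $\conv(Z_i\cup Z_{i+1})$ the core lies in this convex set. Hence each horizontal section of the tube is star-shaped about the core. Between the gates, contract the strands horizontally toward the core, and then translate the resulting thin bundle horizontally onto the guide. This is an isotopy in an arbitrarily small neighborhood of the tube. It turns the strands into a thin cable of the guide with an inner braid, namely the braid formed by these $b$ strands alone. If the cable visits $\ell$ nodes, this inner braid has length at most $C\ell$. On each gate the endpoints make two linear motions, which we account for by inserting a braid of length at most $2$ next to the gate.

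Now attach tangles $S_v''$ in $\conv P_v$ beyond the leaf gates, and apply Lemma~\ref{lem:guides}. Trade each factor $\widehat{\Delta^{2e_v}}$ for inner twists, and slide all inner braids to the upper ends of their cables. We find that the tangle above $H$ is $\upsilon T''$, where $T''$ is the given network with each $S_v$ replaced by $\rho_vS_v''$. The braid $\rho_v$ does not depend on the attached tangles, and $|\rho_v|\leq C\ell_v$ by \eqref{eq:length}. The braid $\upsilon$ consists of the paths from $H$ to the root gate, the braid inserted at that gate, and $\widehat\eta_0$. It has bounded length and depends on the network only through the root weights.

Finally take $S_v''=\rho_v^{-1}S_v$. By \eqref{eq:length} we have $s(S_v'')\leq C\ell_v\,s(S_v)\leq C_0w_v$. The segments crossing the gate of $v$ are a system of stubs, and the reserve of $v$ has $F(C_0w_v)$ points, so together they span $S_v''$. This representative lies in $\conv P_v$, and we obtain $\upsilon T$.

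In the second case of the proposition a nonempty leaf has two stubs, which we join to its one reserve point. This gives a cap or a cup, which absorbs $\rho_v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We will use Proposition~\ref{prop:draw} first to bound $F$, and then to draw a link diagram which has been cut into pieces with short boundaries.

\begin{lemma}
\label{lem:F}
For each $q>2$ there is a constant $C_q$ such that $F(w)\leq C_qw^q$ for all $w\geq1$.
\end{lemma}

\begin{proof}
Suppose we are given stubs and a tangle $T$ with $s(T)\leq w$. We will specify a frame and root weights, let $\upsilon$ be the braid from Proposition~\ref{prop:draw}, and then find a network for $T'=\upsilon^{-1}T$. Whatever $\upsilon$ turns out to be, $s(T')\leq Cw$.

We first show that $F(w)$ is finite. Take all root weights equal to $1$. The tangle $T'$ has a diagram of size $O(w^2)$ with no coupons and all weights $1$. By Lemma~\ref{lem:stem} it has a standard network whose leaves are caps, cups or empty, and which fits a frame depending only on $w$. The second case of Proposition~\ref{prop:draw} applies.

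Now fix an integer $t\geq2$ and let $w$ be large in terms of $t$. Take $t$ root weights, each at most $2w/t$. The cutting lemma \cite{CF} states that for $n\geq t$ lines the plane can be divided into $O(t^2)$ possibly unbounded triangles, the interior of each meeting at most $n/t$ of the lines. Apply it to $Cw$ lines in general position which carry a generic polygonal diagram of $T'$. Translate the triangles slightly to make them transverse to the diagram, and intersect them with a large rectangle standing on the boundary line. This gives $O(t^2)$ convex cells, each with at most seven sides and meeting at most $Cw/t$ segments.

Shrink the cells slightly and regard them as coupons. The strands passing between two neighboring cells form a cable, and by planarity there are $O(t^2)$ of these. Below the rectangle place a crossingless coupon across each of the $t$ groups of endpoints given by the root weights. We obtain a cabled diagram of size $O(t^2)$. The tangle $S$ in each coupon has $s(S)\leq Cw/t$, because its endpoints can be led around the coupon to a line beneath it with boundedly many segments each.

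By Lemma~\ref{lem:stem}, $T'$ has a standard network with $a=Ct^2$ and the chosen root weights. For large $w$ it fits the frame with capacities $Cw$ and budgets $Cw(\log t)/t$, which depends only on $w$ and $t$. Proposition~\ref{prop:draw} now gives
\[
F(w)\leq Ct^2w^{3/2}+Ct^2\,F\!\left(\frac{Cw\log t}{t}\right)
\]
for all $w\geq w_0(t)$. As $q>2$, we can choose $t$ with $Ct^2(C(\log t)/t)^q\leq1/2$. Since $F(w_0(t))$ is finite, the lemma follows by induction.
\end{proof}

The next lemma follows the recursive separator scheme of \cite{KMS}. Planar separators have been applied to knot diagrams in a related way to bound ropelength \cite{DEPZ}.

\begin{lemma}
\label{lem:pieces}
Let $1<p<2$, and let $D\subset S^2$ be a link diagram with $c\geq1$ crossings in which every component passes through a crossing. There are disjoint circles, transverse to $D$ and missing its crossings, which cut $S^2$ into pieces $\Sigma$ with the following properties. Each piece has at most $C$ boundary circles and contains at most $C$ crossings, and
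\[
\sum_\Sigma\big(|D\cap\partial\Sigma|+2\big)^p\leq C_p\,c,
\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Consider a piece $\Sigma$ with $m$ crossings, $k$ points of $D$ on its boundary, and $h\leq9$ complementary disks. Put $n=m+k$. Collapse each complementary disk to a vertex, and represent each of the $k$ boundary points by a vertex of degree two next to it. After subdividing and adding edges we obtain a triangulation of the sphere with $O(n+1)$ vertices.

Miller's theorem \cite{Miller} states that a triangulation with $N$ nonnegatively weighted vertices has a simple cycle of length $O(\sqrt N)$ with at most two thirds of the weight strictly on each side. Push such a cycle off all vertices other than the collapsed disks. This gives a simple closed curve which meets $D\cap\Sigma$ in $O(\sqrt{n+1})$ points and meets each disk in at most one arc. Cut along the two boundary circles of a thin neighborhood of the union of this curve and the disks it meets. Then $\Sigma$ falls into a crossingless piece, with at most $h+2$ boundary circles and $2k+O(\sqrt{n+1})$ boundary points, and two other pieces. Each of these two has one new complementary disk, besides the old disks lying strictly on its side.

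Suppose that $h\leq7$ and that $n$ exceeds a large absolute constant $n_0$. We call such a piece \emph{active}. Cut it with the weight placed equally on the crossings. Cut the two resulting pieces with the weight on their boundary points, and the next four with the weight on their complementary disks, omitting a cut when there is nothing to weigh. This produces at most seven crossingless pieces, each with $O(k+\sqrt n)$ boundary points, and at most eight \emph{offspring}. These satisfy $h_i\leq\frac23(7+2)+1=7$ and
\[
\sum m_i=m,\qquad m_i\leq\tfrac23m+C\sqrt n,\qquad \sum k_i\leq k+C\sqrt n,\qquad k_i\leq\tfrac23k+C\sqrt n.
\]
In particular $n_i\leq\frac34n$ and $\sum n_i\leq(1+C/\sqrt n)\,n$. Start with $S^2$ and repeat this on all active offspring. The final pieces have boundedly many crossings and boundary circles, and it remains to show that the sum of $k^p+n^{p/2}$ over all active pieces is at most $C_pc$.

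Along any line of descent $n$ decreases geometrically, so the product of the factors $1+C/\sqrt n$ is bounded. Hence $\sum n\leq Cc$ over any set of active pieces none of which descends from another. It follows that at most $C(4/3)^j$ active pieces have $(3/4)^{j+1}c<n\leq(3/4)^jc$. Summing over $j$ and using $p<2$ gives $\sum n^{p/2}\leq C_pc$.

Since $p>1$, there is $\theta=\theta(p)<1$ such that the offspring of each active piece satisfy
\[
\sum k_i^p\leq\big(\tfrac23k+C\sqrt n\big)^{p-1}\big(k+C\sqrt n\big)\leq\theta k^p+C_pn^{p/2}.
\]
The initial piece has $k=0$. Summing over the active pieces therefore gives $(1-\theta)\sum k^p\leq C_p\sum n^{p/2}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add a kink to each component of a minimal diagram of $L$, to obtain a diagram $D$ with $c=c(L)+\mu(L)$ crossings. Apply Lemma~\ref{lem:pieces} with $p=2-\delta^2/2$. Remove from one piece a small disk disjoint from $D$, and regard it as the outside. Every piece now has one outer boundary circle.

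For each circle $\gamma$, divide the $k_\gamma$ points of $D\cap\gamma$ into at most $\lceil k_\gamma^\delta\rceil$ consecutive \emph{groups} of at most $\lceil k_\gamma^{1-\delta}\rceil$ points, and choose a basepoint between groups. The disk inside $\gamma$ then determines an upper tangle $T_\gamma$. For the outermost circle this tangle is $L$.

Let $\Sigma$ be a piece with outer circle $\gamma$, and put $k=|D\cap\partial\Sigma|+2$. We make a cabled diagram for $T_\gamma$ as follows. The disks inside the other boundary circles of $\Sigma$ are coupons. In $\Sigma$, next to each group on $\partial\Sigma$, we place a small crossingless coupon, joined to the boundary by a single cable. If an arc of $D$ returns to the small coupon it starts from and cuts off a disk containing nothing else, we absorb it into that coupon, and we repeat this as long as possible. Only boundedly many of the remaining edges meet a crossing. By Euler's formula the others fall into $O(k^\delta)$ classes of parallel arcs, which we regard as cables. The resulting cabled diagram has size $O(k^\delta)$ and weights $O(k^{1-\delta})$, and the tangle $S$ in each small coupon has $s(S)=O(k^{1-\delta})$.

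Lemma~\ref{lem:stem} gives a standard network for $T_\gamma$ with $O(k^\delta)$ nodes and cables, whose root weights are the sizes of the groups on $\gamma$. For each inner circle $\gamma'$ one upper leaf carries $T_{\gamma'}$, and we replace this leaf by the network for $T_{\gamma'}$. Doing so for all pieces yields a network for $L$.

By the last assertion of Lemma~\ref{lem:stem}, a cable which enters the nodes of a piece at their root ends at a cap of that piece. So each cable visits the nodes of at most two pieces, and these are adjacent. Let $\bar k$ be the largest value of $k$ for $\Sigma$ and its neighbors. The network then fits the frame in which the nodes of $\Sigma$ have capacity $Ck$ and its leaves have budget $Ck^{1-\delta}\log\bar k$.

Apply Proposition~\ref{prop:draw} with no stubs, and Lemma~\ref{lem:F} with $q=2+\delta$. The number of points required on account of $\Sigma$ is at most
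\[
Ck^\delta\Big(k^{3/2}+\big(k^{1-\delta}\log\bar k\big)^{2+\delta}\Big)\leq C\Big(\bar k^{7/4}+\bar k^{2-\delta^2}(\log\bar k)^{2+\delta}\Big)\leq C\bar k^{\,p}.
\]
Each piece has boundedly many neighbors, so by Lemma~\ref{lem:pieces} the total is at most $Cc$. Thus every generic set of at least $Cc$ points spans $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alt}]
The upper bound is immediate from Theorem~\ref{thm:main}. For the lower bound, draw $K$ on $R(K)$ points of the moment curve $(t,t^2,t^3)$ and forget the last coordinate. The edges become chords of a parabola, and when two of them cross, the one whose left end lies further to the right passes over the other. The chords can therefore be stacked at distinct levels, which gives an arc presentation of $K$ with at most $R(K)$ arcs. The arc index of a nontrivial alternating knot is $c(K)+2$ by \cite{MB,BP}, and the corollary follows.
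\end{proof}

\end{document}
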